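\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\db}{\bar{\partial}_{b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ann}{\operatorname{Ann}}

\begin{document}
\title[Split Quaternionic Contact Structures]{Moduli and Einstein Fillings of Split Quaternionic Contact Structures}
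\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integrable split quaternionic contact structures are the geometries carried by the spaces of paths of torsion free contact path geometries. In every dimension $4n-5\geq 7$, those near the flat structure on the Grassmannian of oriented isotropic planes are classified. They are generated, by means of holomorphic discs, by one arbitrary function on $\R\PP^{2n-1}$. Each of them is the conformal infinity of a paraquaternionic K\"ahler, hence Einstein, metric on the whole Grassmannian of symplectic planes. Every real analytic germ occurs in one of these compact examples. The flat structure on the Grassmannian of unoriented isotropic planes is rigid.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{contact path geometry} assigns to each direction in the contact distribution of a $(2n-1)$-dimensional contact manifold a path which has that direction and remains tangent to the distribution. D.~Fox, \cite{Fox}, attached two torsions to such a geometry. He showed that when $n\geq 3$ and both vanish, the $(4n-5)$-dimensional space of paths inherits a \textbf{split quaternionic contact structure}, a distribution of corank three modeled on the Grassmannian $Q_{2}$ of isotropic planes in a symplectic vector space $(\V,\Omega)$. He also exhibited $Q_{2}$ as the boundary at infinity of the Grassmannian $SGr(2,\V)$ of symplectic planes, a symmetric Einstein manifold of split signature. This picture raises two questions. What are the curved split quaternionic contact structures on the compact model? Which of them bound Einstein metrics?

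The corresponding questions gave rise to quaternionic contact geometry. C.~LeBrun, \cite{LeBrun}, found an infinite-dimensional family of complete quaternionic K\"ahler metrics on the ball. O.~Biquard, \cite{Biquard}, identified their boundary structures. He proved that a quaternionic contact structure near the standard one bounds an Einstein metric on the ball, and that an analytic one of dimension at least eleven bounds a quaternionic K\"ahler metric on a collar. Filling the whole ball with special holonomy is more delicate. On the three-sphere it requires a positive frequency condition, \cite{Biquard2}; for the seven-sphere see D.~Duchemin's \cite{Duchemin}. In split signature the Einstein equations are ultrahyperbolic, and no elliptic theory is available for the boundary value problem. The local differential geometry of the boundary structures has been developed by S.~Ivanov, I.~Minchev, M.~Tchomakova, and S.~Zamkovoy, \cite{TIZ}, \cite{IMT}, who call them paraquaternionic contact structures.

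Here both questions are answered in a $C^{\infty}$ neighborhood of the flat model, for every $n\geq 3$. Let $N$ be the double cover of $Q_{2}$ formed by the oriented isotropic planes. A real function $h$ on $\V\setminus\{0\}$, homogeneous of degree two, with Hamiltonian vector field $X_{h}$, determines the cone
\begin{equation}\label{cone}
\Lambda_{h}=\{x+iX_{h}(x):x\in\V\setminus\{0\}\}\subset\V_{\C}.
\end{equation}
For small $h$ the holomorphic contact discs in $\PP(\V_{\C})$ with boundary on $\PP(\Lambda_{h})$ which are close to halves of real lines form a copy of $N$, and on it there is a split quaternionic contact structure. Theorem \ref{main} shows that \emph{every} integrable structure near the flat one is obtained in this way, and that it determines $\Lambda_{h}$ up to linear transformations and conjugation. (Integrability means that the structure is locally a space of contact paths. It is automatic for $n\geq 4$.) Theorem \ref{filling} shows that each of these structures bounds a paraquaternionic K\"ahler metric on all of $SGr(2,\V)$. Neither analyticity nor a frequency condition is needed. On $Q_{2}$ itself there are no deformations at all (Theorem \ref{rigid}). The construction also gives the general local solution of the defining equations in the real analytic category (Theorem \ref{local}). Corollary \ref{paths} restates the classification for contact path geometries with closed paths.

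The use of holomorphic discs in split signature is due to LeBrun and L.~Mason, \cite{LM}, who classified the self-dual conformal structures near the standard one on $S^{2}\times S^{2}$. M.~Lam, \cite{Lam}, extended their theorem to half-flat Grassmannian structures, using the disc theory of \cite{LeBrun2}. Mason, \cite{Mason}, described four-dimensional self-dual gravitational fields by discs and a real generating function. Sections \ref{discsection} and \ref{einsteinsection} combine these ideas with the twistor construction of \cite{HKLR} and the cone construction of \cite{Swann}, \cite{DJS}.

The main difficulty lies in the converse, which is proved in Section \ref{inversesection}. In \cite{LM} and \cite{Lam} the given geometry produces a compact complex manifold, which is recognized to be projective space. A split quaternionic contact structure produces only an abstract CR manifold with indefinite Levi form, \cite{IMT}, and projective space has to be built around it. Embeddability of smooth compact CR manifolds of this type is stable under suitable perturbations; see C.~Laurent-Thi\'ebaut's \cite{LT}. However, the CR manifold at hand is not compact, and its natural compactification need not be smooth. The method is to regard it as a bounded perturbation of a hyperquadric, singular along $\R\PP^{2n-1}$. A Hardy inequality controls the singular terms, a duality argument solves the equations without any regularity, and regularity is recovered afterwards from the action of $U(n)$.

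The global results concern structures near the flat one. Structures far from it are not classified, and uniqueness of the filling among all Einstein metrics is not claimed.

\section{Split Quaternionic Contact Structures}

\subsection{Definitions and Notation}

Throughout, $n\geq 3$ and $\dim\V=2n$. The complement of the zero section of a vector bundle $L$ is written $L^{\times}$. An object constructed from data near the flat model is said to be \textbf{close} to its flat counterpart if it tends to it in $C^{\infty}$ as the data do. For homogeneous objects, convergence is measured along unit spheres.

Let $T$ be a real vector space of dimension $4m$. A \textbf{pencil} on $T$ is a quadratic map $B:\R^{2}\to\Lambda^{2}T^{\ast}$. It is \textbf{standard} if there are a symplectic vector space $(E,\Omega_{E})$ and an identification $T\simeq\Hom(\R^{2},E)$ for which
\[
B(\pi)(Y,Y')=\Omega_{E}(Y\pi,Y'\pi),\qquad \pi=(\pi_{0},\pi_{1})\in\R^{2}.
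\]
A standard pencil determines the split signature quadratic form $\hat g(Y)=\Omega_{E}(Y(1,0),Y(0,1))$. Its three coefficients span the fundamental two-forms of a paraquaternionic Hermitian structure with metric $\hat g$.

\begin{lemma}\label{pencil}
A pencil $B$ sufficiently near a given standard pencil is standard if $B(\pi)$ has rank at most $2m$ for all $\pi$.
\end{lemma}

\begin{proof}
The kernels of $B(0,1)$ and $B(1,0)$ have dimension $2m$ and are complementary. With respect to this splitting,
\[
B(1,t)=\begin{pmatrix}a+tb&tc\\-tc^{T}&td+t^{2}a'\end{pmatrix}
\]
with $a$ and $a'$ invertible. For small $t$ the rank condition is the vanishing of the Schur complement $td+t^{2}a'+t^{2}c^{T}(a+tb)^{-1}c$. Expansion in $t$ gives $d=0$, then $a'=-c^{T}a^{-1}c$, so that $c$ is invertible, and then $b=0$. Hence $B(1,t)$ is the pullback of $a$ by $(x,y)\mapsto x+ta^{-1}cy$.
\end{proof}

\begin{definition}
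A \textbf{split quaternionic contact structure} on a manifold of dimension $4n-5$ is a corank three distribution $C$ with the following property. Locally there are a rank two bundle $L$ and an $S^{2}(L^{\ast})$-valued one-form $\Theta$ with kernel $C$ such that $\pi\mapsto d\Theta(\pi,\pi)|_{C}$ is a standard pencil at each point. Let $\theta$ be the one-form on the total space of $L$ whose value at $\pi$ is the pullback of $\Theta(\pi,\pi)$. The structure is \textbf{integrable} if $d\theta$ has rank $2n$ on $L^{\times}$.
\end{definition}

The definition in \cite{Fox} includes an orientation-like choice, which plays no role here. The elements of $\ann(C)$ whose exterior derivatives are degenerate on $C$ are exactly the $\pm\Theta(\pi,\pi)$. Thus $C$ determines $(L,\Theta)$ locally, up to the sign of $\Theta$ and an isomorphism of $L$, and this isomorphism is unique up to $-1$.

Let $H$ be a contact distribution. Suppose that a contact path geometry is generated by the vector field $X$ on an open subset of $\PP(H)$. Let $\vartheta$ be the pullback of a contact form, and let primes denote Lie derivatives along $X$. The geometry is called \textbf{torsion free} if the flow of $X$ preserves $\ker\vartheta\cap\ker\vartheta'\cap\ker\vartheta''$. In the notation of \cite{Fox} this distribution is the skew complement of $W$ in $E^{\perp}$. It contains $U\oplus W$ and has the rank of $\partial(U,W)$. So by Propositions 3.3 and 3.4 of \cite{Fox}, the condition says that the contact torsion and the secondary contact torsion both vanish. By Corollary 3.2 of \cite{Fox}, the distribution then descends to a split quaternionic contact structure on the local space of paths.

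\begin{lemma}\label{integrable}
If $n\geq 4$, every split quaternionic contact structure is integrable. For $n\geq 3$, the integrable structures are those which are locally spaces of paths of torsion free contact path geometries.
\end{lemma}

\begin{proof}
Locally on $L^{\times}$ complete $\pi$ to a frame $(\pi,\tilde\pi)$, and put $\theta_{1}=\Theta(\pi,\tilde\pi)$ and $\theta_{2}=\Theta(\tilde\pi,\tilde\pi)$. There are semibasic forms $e^{i},f^{i}$, $1\leq i\leq 2n-4$, restricting to a coframe of $C$, such that
\[
d\theta\equiv\omega_{ij}e^{i}\wedge e^{j},\qquad d\theta_{2}\equiv\omega_{ij}f^{i}\wedge f^{j}\mod\theta,\theta_{1},\theta_{2},
\]
with $\omega_{ij}$ constant and nondegenerate. The contraction of $d\theta$ with a vertical vector $v$ is $2\Theta(\pi,v)$. Therefore, after multiples of $\theta_{2}$ are added to the $e^{i}$,
\[
d\theta=\varphi\wedge\theta+\varphi_{1}\wedge\theta_{1}+\omega_{ij}e^{i}\wedge e^{j}+b_{k}f^{k}\wedge\theta_{2},
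\]
where $\varphi,\varphi_{1}$ complete the coframe. The rank is $2n$ exactly when $b=0$. Differentiate, and restrict to the common kernel of all members of the coframe other than the $f^{i}$. The result is $b_{k}f^{k}\wedge\omega_{ij}f^{i}\wedge f^{j}=0$, which forces $b=0$ if $2n-4\geq 4$.

Suppose that $C$ is integrable. The contraction of $d\theta$ with the Euler field is $2\theta$, so $\theta$ is basic for the foliation $\ker d\theta$. This foliation projects to one of $\PP(L)$, whose local leaf space has a contact distribution $H$. Trivialize $L$, put $\pi=(1,s)$ and $X=\partial_{s}$, and let $\vartheta=\Theta(\pi,\pi)$. As $\vartheta'=i(X)d\vartheta$ is independent of $\vartheta$, the vector $X$ projects to a nonzero vector of $H$. This defines a map $\PP(L)\to\PP(H)$. A vector $A$ in the kernel of its differential is tangent to a leaf and satisfies $i(A)d\vartheta'\equiv 0$ modulo $\vartheta,\vartheta'$. Evaluation on $X$ gives $\vartheta''(A)=0$. Then $A$ projects to a vector of $C$ in the kernels of both $d\vartheta|_{C}$ and $d\vartheta'|_{C}$, and such a vector is zero. So $A$ is a multiple of $X$, whence $A=0$. The map is thus a local diffeomorphism and defines a contact path geometry. This is torsion free because $\vartheta'''=0$.

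Conversely, on a torsion free contact path geometry $\vartheta$ takes values in the degenerate elements of $\ann(C)$, because $d\vartheta$ annihilates the vertical subbundle $U$. As $\vartheta'$ is independent of $\vartheta$, this gives a local diffeomorphism $\PP(H)\to\PP(L)$. Under it $\theta=\pm t^{2}\vartheta$ for a fiber coordinate $t$, so $d\theta$ has rank $2n$.
\end{proof}

\subsection{The Flat Model and Its Deformations}

Let $\F$ be the space of injective linear maps $p:\R^{2}\to\V$. Then $\G=\F/GL^{+}(2,\R)$ is the Grassmannian of oriented planes. Let $L$ be its tautological bundle, and let $u_{0}:L_{\C}\to\V_{\C}$ be the tautological map. Fix a Euclidean metric on $\V$ compatible with $\Omega$, and let $K=U(n)$ be the group preserving both. The isotropic planes form the simply connected hypersurface
\[
N=U(n)/(SO(2)\times U(n-2))\subset\G,
\]
which divides $\G$ into two copies of $SGr(2,\V)$. Let $\lambda=\Omega(z,dz)$ on $\V_{\C}$, so that $d\lambda=2\Omega$. The flat structure $C_{0}$ on $N$ is the one with $\theta=u_{0}^{\ast}\lambda$. The total space of $\PP(L)\to N$ is the bundle of rays in the contact distribution of $M=\PP(\V)$. Its fibers over $M$ are spheres $S^{2n-3}$, and $K$ acts on it transitively.

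Let $\cH$ be the space of smooth real functions on $\V\setminus\{0\}$ with $h(tx)=t^{2}h(x)$ for all $t\in\R^{\times}$. Define $X_{h}$ by $dh=\Omega(X_{h},\cdot)$, and $\Lambda_{h}$ by \eqref{cone}. If $X$ is any vector field with $X(tx)=tX(x)$, then on the cone $\{x+iX(x)\}$,
\begin{equation}\label{realcone}
\im\lambda=\Omega(x,dX)+\Omega(X,dx)=2\Omega(X,dx)-d\big(\Omega(X,x)\big).
\end{equation}
Hence $\lambda$ is real on this cone if and only if the cone is some $\Lambda_{h}$. In that case $h=\tfrac12\Omega(X,x)$.

\begin{theorem}\label{main}
To each $h$ in a neighborhood of $0$ in $\cH$ there are associated a hypersurface $N_{h}\subset\G$ and an integrable split quaternionic contact structure $C_{h}$ on it, close to $(N,C_{0})$, with the following properties.
\begin{enumerate}
\item Every integrable split quaternionic contact structure on $N$ sufficiently near $C_{0}$ in the $C^{\infty}$ topology is isomorphic to some $C_{h}$. The function $h$ is close to $0$, and the isomorphism is close to the inclusion.
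\item If $C_{h}$ and $C_{h'}$ are isomorphic, then $\Lambda_{h'}$ is $A\Lambda_{h}$ or its complex conjugate, for a complex linear map $A$ with $A^{\ast}\Omega=\pm\Omega$. Conversely, they are isomorphic if $\Lambda_{h'}=A\Lambda_{h}$ with $A\in Sp(n,\C)$ sufficiently near the identity.
\item $C_{h}$ is locally flat if and only if $h$ is a quadratic form.
\end{enumerate}
\end{theorem}

A metric in dimension $4n-4$ is \textbf{paraquaternionic K\"ahler} if its holonomy lies in $Sp(n-1,\R)\cdot Sp(1,\R)$. Such a metric is Einstein.

\begin{theorem}\label{filling}
Each of the two components of $\G\setminus N_{h}$ is diffeomorphic to $SGr(2,\V)$ and carries a paraquaternionic K\"ahler metric $g_{h}$ of nonzero scalar curvature with conformal infinity $C_{h}$. Precisely, near any point of $N_{h}$,
\begin{equation}\label{metric}
g_{h}=\frac{\gamma}{\mu}-\frac{\tfrac14d\mu^{2}+\Theta_{00}\Theta_{11}-\Theta_{01}^{2}}{\mu^{2}},
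\end{equation}
where $\mu$, $\Theta_{ab}$, and $\gamma$ are smooth across $N_{h}$. The function $\mu$ defines $N_{h}$, the one-forms $\Theta_{ab}$ cut out $C_{h}$ in $TN_{h}$, and $\gamma|_{C_{h}}$ represents the conformal metric of $C_{h}$.
\end{theorem}

\begin{theorem}\label{rigid}
An integrable split quaternionic contact structure on $Q_{2}$ sufficiently near the flat one is isomorphic to the flat one.
\end{theorem}

\begin{theorem}\label{local}
Every germ of a real analytic integrable split quaternionic contact structure is isomorphic to a germ of $C_{h}$, for arbitrarily small $h\in\cH$.
\end{theorem}

The rest of this section constructs $C_{h}$ and proves Theorem \ref{filling}. The other statements are proved in Section \ref{inversesection}.

\subsection{Holomorphic Discs}\label{discsection}

Let $\Delta=\{\pi\in\C^{2}\setminus\{0\}:\im(\pi_{1}\bar\pi_{0})\geq 0\}$, the cone over a closed hemisphere of $\C\PP^{1}$. It is preserved by $GL^{+}(2,\R)$. A \textbf{disc} is a smooth map $u:\Delta\to\V_{\C}$, holomorphic in the interior, with $u(c\pi)=cu(\pi)$ for $c\in\C^{\times}$. It is \textbf{attached} to $\Lambda_{h}$ if it maps $\R^{2}\setminus\{0\}$ into $\Lambda_{h}$. Each $p\in\F$ extends linearly to a disc attached to $\Lambda_{0}$. Distances between discs are measured in the H\"older norm $C^{1/2}$ on the unit circle of $\R^{2}$.

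\begin{lemma}\label{discs}
For small $h$ there is a smooth family $u_{p}$, $p\in\F$, of discs attached to $\Lambda_{h}$, close to the family $u_{p}=p$, with $u_{pg}=u_{p}\circ g$ for $g\in GL^{+}(2,\R)$. There is $\delta>0$, independent of $h$, such that an attached disc within $\delta$ of an orthonormal frame $p$ is $u_{p'}$ for a unique $p'$ near $p$. This $p'$ depends smoothly on the disc.
\end{lemma}

\begin{proof}
Restriction to $(\cos t,\sin t)$ identifies discs with the smooth functions having only the Fourier modes $-1,1,3,\dots$. An attached disc is therefore $x+iX_{h}(x)$, where $x(t)$ is real, nowhere zero, has only odd modes, and satisfies
\[
\Pi_{-}\big(x+iX_{h}(x)\big)=0.
\]
Here $\Pi_{-}$ is the projection onto the modes $\leq-3$, which is bounded on $C^{1/2}$. Let $\Pi_{1}x\in\Hom(\R^{2},\V)$ be the part of $x$ with modes $\pm1$. For $h=0$ the map
\[
x\mapsto\big(\Pi_{1}x,\ \Pi_{-}(x+iX_{h}(x))\big)
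\]
is a real linear isomorphism onto the product of $\Hom(\R^{2},\V)$ with the range of $\Pi_{-}$. For small $h$ it is a smooth map close to this one on a fixed neighborhood of the compact set of orthonormal frames. By the inverse function theorem, for $p$ near that set there is a unique solution $x_{p}$ near $p$ with $\Pi_{1}x_{p}=p$. It depends smoothly on $p$. By uniqueness $x_{p}(t)=x_{pr_{t}}(0)$, where $r_{t}$ is the rotation through $t$. So $x_{p}(t)$ is smooth in $(p,t)$ and close to its flat counterpart.

For orthonormal $p$ let $u_{p}$ be the disc with real part $x_{p}$ on the circle. This family is $SO(2)$-equivariant, and so extends uniquely to a $GL^{+}(2,\R)$-equivariant family on $\F$. The map $p\mapsto\Pi_{1}\re u_{p}$ is close to the identity near the orthonormal frames. Together with the uniqueness of $x_{p}$, this gives the remaining assertions.
\end{proof}

Write $u_{h}(p,\pi)=u_{p}(\pi)$.

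\begin{proposition}\label{forms}
There are a real function $\mu$ and an $S^{2}(\R^{2\ast})$-valued one-form $\Theta$ on $\F$ such that
\begin{equation}\label{pullback}
u_{h}^{\ast}\lambda=\Theta(\pi,\pi)+\mu\,(\pi_{0}d\pi_{1}-\pi_{1}d\pi_{0}).
\end{equation}
At each point of $\F$ the pencil $\tfrac12d\Theta$ is standard. Identify the tangent space with $\Hom(\R^{2},E)$ accordingly, and let $e$ be the generator of $1\in\mathfrak{gl}(2,\R)$. Then $e:\R^{2}\to E$ is injective, the generator of $\xi\in\mathfrak{gl}(2,\R)$ is $e\xi$, and
\begin{equation}\label{pointwise}
\Theta(\pi,\pi)(Y)=\Omega_{E}(e\pi,Y\pi),\qquad\mu=\hat g(e,e),\qquad d\mu(Y)=2\hat g(e,Y).
\end{equation}
\end{proposition}

\begin{proof}
Abbreviate $u=u_{h}$. For a real tangent vector $Y$ to $\F$, the functions $\Omega(u,Yu)$ and $\Omega(\partial u/\partial\pi_{0},\partial u/\partial\pi_{1})$ of $\pi$ are holomorphic, and homogeneous of degrees two and zero. They are real for real $\pi$, because $\Omega$ is real on the tangent spaces of $\Lambda_{h}$. By Schwarz reflection they extend to $\C^{2}\setminus\{0\}$. So the first is a real quadratic form and the second is a real constant. This proves \eqref{pullback}.

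For real $\pi$, the form $\tfrac12d\Theta(\pi,\pi)$ is the pullback of $\Omega$ by $u(\cdot,\pi):\F\to\Lambda_{h}$, and so has rank at most $2n$. By Lemma \ref{pencil} the pencil is standard at the orthonormal frames, and by equivariance it is so everywhere.

Let $Y_{\xi}$ be the generator of $\xi$. Then $Y_{\xi}u$ is the derivative of $u$ in $\pi$ in the direction $\xi\pi$. If $\xi\pi=0$, then $Y_{\xi}$ lies in the kernel of $d\Theta(\pi,\pi)$, which means that $Y_{\xi}\pi=0$ in $E$. So the bilinear expression $Y_{\xi}\pi-e\xi\pi$ vanishes whenever $\pi$ is an eigenvector of $\xi$. Such tensors $\xi\otimes\pi$ span $\mathfrak{gl}(2,\R)\otimes\R^{2}$, whence $Y_{\xi}=e\xi$. As the action is free, $e$ is injective.

The first of \eqref{pointwise} follows from $Y_{1}u=u$. By \eqref{pullback},
\begin{equation}\label{vertical}
\Theta(\pi,\pi)(Y_{\xi})=\mu\det(\pi,\xi\pi),
\end{equation}
which gives the second. By equivariance the Lie derivative of $\Theta(\pi,\pi)$ along $Y_{\xi}$ is $2\Theta(\pi,\xi\pi)$. Cartan's formula and \eqref{vertical} then give
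\[
\det(\pi,\xi\pi)\,d\mu(Y)=\Omega_{E}(e\pi,Y\xi\pi)+\Omega_{E}(Y\pi,e\xi\pi),
\]
which is the third.
\end{proof}

Since $\mu(pg)=\det(g)\mu(p)$, the equation $\mu=0$ defines a hypersurface $N_{h}\subset\G$ close to $N$. Its points are the discs tangent to the holomorphic contact distribution of $\PP(\V_{\C})$. By \eqref{vertical}, $\Theta$ descends to an $S^{2}(L^{\ast})$-valued one-form on $N_{h}$. Let $C_{h}$ be its kernel. Over $N_{h}$ the plane $I=e(\R^{2})$ is isotropic, and \eqref{pointwise} identifies $C_{h}$ with $\Hom(\R^{2},I^{\perp}/I)$, carrying its standard pencil. So $C_{h}$ is a split quaternionic contact structure.

The map $u_{h}$ descends to a map $L^{\times}|_{N_{h}}\to\Lambda_{h}$ with $\theta=u_{h}^{\ast}\lambda$. Being close to $u_{0}$, this map is a surjective submersion. As $\Omega$ is nondegenerate on $\Lambda_{h}$, the structure $C_{h}$ is integrable.

\subsection{Einstein Metrics}\label{einsteinsection}

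The following criterion is used. An almost paraquaternionic Hermitian manifold of dimension at least eight is paraquaternionic K\"ahler if its fundamental four-form is closed and its fundamental two-forms generate a differential ideal. This is due to A.~Swann, \cite{Swann}. Its proof is a computation with complexified representations and applies to all real forms; compare Section 3.2 of \cite{DJS}.

\begin{proof}[Proof of Theorem \ref{filling}]
The hypersurface $N_{h}$ is isotopic to $N$, which gives the claim about the components. Where $\mu\neq0$ the plane $I=e(\R^{2})$ is symplectic. By \eqref{pointwise}, the common kernel of $d\mu$ and $\Theta$ is $\Hom(\R^{2},I^{\perp})$, the $\hat g$-orthogonal complement of the vertical space $\Hom(\R^{2},I)$. The restrictions to it of $\hat g/\mu$ and of the pencil $\omega=d\Theta/2\mu$ descend to an almost paraquaternionic Hermitian structure on $\G\setminus N_{h}$. Let $g_{h}$ be its metric.

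The level sets $\mu=\pm1$ are principal $SL(2,\R)$-bundles over the two components. Identify $\xi\in\mathfrak{sl}(2,\R)$ with the quadratic form $\det(\pi,\xi\pi)$. By \eqref{vertical}, $\Theta/\mu$ is a principal connection, and its curvature is $2\omega$. The Bianchi identity says that $\omega$ is covariantly closed. This implies both conditions of the criterion, so $g_{h}$ is paraquaternionic K\"ahler.

The Levi-Civita connection also makes $\omega$ covariantly closed. The difference $a$ of the two connections therefore satisfies $a_{i}\wedge\omega_{j}=a_{j}\wedge\omega_{i}$ in an orthonormal basis of $\mathfrak{sl}(2,\R)$. The $\omega_{j}$ have rank at least eight, so $a_{i}\wedge a_{j}=0$. Their nonzero combinations have rank at least four, so $a=0$. Thus the Levi-Civita connection is not flat on the bundle of fundamental two-forms, and the scalar curvature is not zero (Section 3.2 of \cite{DJS}).

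Finally, let $e\xi$ be the vertical part of a tangent vector $Y$, and let $\xi_{0}$ be the trace-free part of $\xi$. Then $d\mu(Y)=\mu\operatorname{tr}\xi$ and $\det\Theta(Y)=\mu^{2}\det\xi_{0}$. Hence
\[
\hat g(e\xi)=\mu\det\xi=\mu^{-1}\big(\tfrac14d\mu(Y)^{2}+\det\Theta(Y)\big).
\]
Subtract this from $\hat g(Y)$, divide by $\mu$, and pull back by a local section of $\F\to\G$. This gives \eqref{metric}, with $\gamma$ the pullback of $\hat g$.
\end{proof}

\section{Recovery of the Generating Function}\label{inversesection}

This section shows that every structure near the flat one comes from discs. The cone $\Lambda_{h}$ is found as the image of the boundary of a twistor space under $2n$ CR sections of a line bundle. Most of the work is in proving that these sections exist.

\subsection{The Twistor Space}

Let $C$ be an integrable split quaternionic contact structure on $N$ near $C_{0}$. The degenerate elements of $\ann(C)$ form the null cone of a Lorentzian conformal structure on $\ann(C)$ close to the flat one. So $C$ can be presented by a form $\Theta$ close to the flat form, with $L$ the tautological bundle.

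Let $\hat Z\subset L_{\C}^{\times}$ be the bundle over $N$ with fiber $\Delta$, and let $Z=\hat Z/\C^{\times}$. This is a disc bundle with boundary $\PP(L)$. The formula $\theta=\Theta(\pi,\pi)$ extends $\theta$ to $\hat Z$. The identity $(d\theta)^{n+1}=0$ is polynomial in $\pi$, and so persists. By closeness to the flat case $(d\theta)^{n}$ has no zeros. Therefore
\[
\hat\D=\ker d\theta\subset T_{\C}\hat Z
\]
is an involutive subbundle of corank $2n$. It contains the antiholomorphic vectors of the fibers and projects to an involutive subbundle $\D\subset T_{\C}Z$ of rank $2n-2$. (For the CR structure on the interior, compare \cite{IMT}.)

Let $\cR_{k}$ be the space of smooth functions on $\hat Z$ which satisfy $f(c\pi)=c^{k}f(\pi)$ and are annihilated by $\hat\D$. Smoothness is required up to the boundary.

\begin{proposition}\label{sections}
If $C$ is sufficiently near $C_{0}$, then $\cR_{0}=\C$, and there is a map $u:\hat Z\to\V_{\C}$, close to $u_{0}$, whose components form a basis of $\cR_{1}$.
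\end{proposition}

The proof occupies this subsection and the next two. The map $u_{0}$ induces a map $b$ from $Z$ onto the hyperquadric
\[
\Sigma=\{[z]\in\PP(\V_{\C}):\Omega(z,\bar z)=0\},
\]
whose Levi form has signature $(n-1,n-1)$. A collar of $\partial Z$ is parameterized by $[v+i\rho v']$, where $(v,v')$ is an oriented orthonormal frame of $L$ and $0\leq\rho\leq\tfrac12$. These are polar coordinates about $M\subset\Sigma$. So $b$ is the real blow-up of $M$, which has codimension $2n-2$. It identifies the interior of $Z$ with $\Sigma\setminus M$, and in the flat case it identifies $\D$ with $T^{0,1}\Sigma$. Extend $\rho$ to a smooth $K$-invariant function on $Z$, positive in the interior.

Let $\T=b^{\ast}T\Sigma$. If $x$ denotes coordinates on $M$ and $y$ coordinates on the fibers of $\partial Z\to M$, then $\T^{\ast}$ is framed by $dx$, $d\rho$, $\rho\,dy$. Thus the smooth sections of $\T^{\ast}$ are the smooth one-forms on $Z$ which vanish on those fibers. Likewise the smooth vector fields on $Z$ tangent to those fibers are the sections of $\T$ divisible by $\rho$.

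Functions on $\hat Z$ homogeneous of degree $k$ are sections of $b^{\ast}\cO(k)$. Let $\nabla$ be the Fubini--Study connection on $\cO(k)$.

\begin{lemma}\label{normal}
After pulling back by a $\C^{\times}$-equivariant diffeomorphism of $\hat Z$ close to the identity, the equations defining $\cR_{k}$ take the following form on $\Sigma\setminus M$:
\begin{equation}\label{beltrami}
\db f+Pf=0,\qquad(Pf)(\bar X)=\nabla_{\phi\bar X}f+a(\bar X)f,\quad\bar X\in T^{0,1}\Sigma.
\end{equation}
Here $\phi:T^{0,1}\Sigma\to T^{1,0}\Sigma$. The tensors $\phi$ and $\rho a$ extend to smooth sections over $Z$ of the pulled back bundles, and are close to zero.
\end{lemma}

\begin{proof}
The foliation of $\partial Z$ defined by $\ker d\theta$ is close to the fibration over $M$. The fibers $S^{2n-3}$ are simply connected, so each leaf is a graph over a nearby fiber (Reeb stability). Sending a leaf to the center of mass of its image in $M$ gives a submersion close to the given one. So a diffeomorphism close to the identity takes the leaves to the fibers. Then $\ker\theta$ descends to a contact structure on $M$ close to the standard one, and by Gray's theorem it can be assumed to be the standard one. Extend the resulting diffeomorphism of $\partial Z$ to $Z$, independently of $\rho$ near the boundary.

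Consider the real one-form $\alpha=\Theta(\pi,\bar\pi)/|\pi|^{2}$ on $Z$. It annihilates $\D$, because the contraction of $d\theta$ with a holomorphic vertical vector $w$ is $2\Theta(\pi,w)$. Its flat counterpart $\alpha_{0}$ is the pullback of a contact form defining the Levi distribution of $\Sigma$. On the collar,
\[
(1+\rho^{2})\alpha=\Theta(v,v)+\rho^{2}\Theta(v',v').
\]
After the preceding diffeomorphism the first term is a positive multiple of its flat counterpart. Rescaling $\alpha$ therefore gives
\[
\alpha=\alpha_{0}+\rho^{2}\beta,
\]
with $\beta$ a smooth one-form on $Z$ close to zero.

Put $\alpha_{t}=\alpha_{0}+t\rho^{2}\beta$. Since $d(\rho^{2}\beta)=2d\rho\wedge\rho\beta+\rho^{2}d\beta$, the forms $\alpha_{t}$ and $d\alpha_{t}$ are smooth sections of $\T^{\ast}$ and $\Lambda^{2}\T^{\ast}$, close to $\alpha_{0}$ and $d\alpha_{0}$. So $d\alpha_{t}$ is nondegenerate on $\ker\alpha_{t}\subset\T$, up to and including the boundary. Define the section $X_{t}$ of $\ker\alpha_{t}$ by requiring $i(X_{t})d\alpha_{t}=-\rho^{2}\beta$ on $\ker\alpha_{t}$. It is divisible by $\rho$. Hence it is a smooth vector field on $Z$, close to zero and tangent to the fibers of $\partial Z\to M$. Its time one flow pulls $\ker\alpha$ back to $\ker\alpha_{0}$. Lift the composite of all these diffeomorphisms to $\hat Z$, and pull back $\theta$.

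Along $\partial Z$ the bundle $\D$ contains the tangents to the fibers. So a local frame of its annihilator consists of smooth sections of $\T^{\ast}_{\C}$. These are independent in $\T_{\C}^{\ast}$ because they are so in $T^{\ast}_{\C}Z$, and they can be chosen close to a frame for the flat case. Consequently $\D$ extends from the interior to a smooth subbundle of $\T_{\C}$ close to $b^{\ast}T^{0,1}\Sigma$. It lies in $\ker\alpha_{0}$, and so is the graph of a tensor $\phi$ as claimed.

Differentiation along $\hat\D$ differs from $\nabla$ along $\D$ by a smooth section of $\D^{\ast}$ which vanishes in the flat case. Extend this section to a one-form on $Z$ close to zero. Its product with $\rho$ is a smooth section of $\T^{\ast}_{\C}$, and this gives the claim about $a$.
\end{proof}

\subsection{Estimates on the Hyperquadric}

The complex structure on $\V$ determined by the metric splits $\V_{\C}$ into eigenspaces $\V_{\pm}$ of dimension $n$, and $\Sigma=\{|z_{+}|=|z_{-}|\}$. Give $\Sigma$ a Levi metric invariant under $U(\V_{+})\times U(\V_{-})\supset K$. Let $S^{j}_{q}$ be the Folland--Stein space of $\cO(k)$-valued $(0,q)$-forms whose derivatives along the Levi distribution, up to order $j$, lie in $L^{2}$. Write $L^{2}_{q}=S^{0}_{q}$.

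The following theorem is used; see \cite{FS} and Section 19 of \cite{RS}. Suppose that a compact CR manifold of hypersurface type has a nondegenerate Levi form with at least two eigenvalues of each sign. Then the Kohn Laplacian $\Box=\db\db^{\ast}+\db^{\ast}\db$ on $(0,1)$-forms is hypoelliptic, and $\Box:S^{2}_{1}\to L^{2}_{1}$ is Fredholm of index zero. Coefficients in $\cO(k)$ change $\Box$ only by terms of lower order. It is here that $n\geq3$ is essential.

\begin{lemma}\label{flat}
For $k\geq0$ the operator $\Box:S^{2}_{1}\to L^{2}_{1}$ is invertible, and the kernel of $\db$ on $S^{1}_{0}$ is the space of polynomials $S^{k}(\V_{\C}^{\ast})$.
\end{lemma}

\begin{proof}
The action $(z_{+},z_{-})\mapsto(e^{it}z_{+},z_{-})$ makes $\Sigma$ a circle bundle over $\PP(\V_{+})\times\PP(\V_{-})$. The part of the $\db$-complex of weight $m$ is the Dolbeault complex of $\cO(m,k-m)$. Both factors have dimension $n-1\geq2$, so by the K\"unneth formula the first cohomology of this bundle vanishes. Hence $\Box$ has no kernel. The bundle has sections only for $0\leq m\leq k$, and these are the polynomials of bidegree $(m,k-m)$.
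\end{proof}

It follows that $R=\db^{\ast}\Box^{-1}:L^{2}_{1}\to S^{1}_{0}$ is bounded and commutes with $K$, and that $\db R$ is the orthogonal projection onto $\db S^{1}_{0}$. It follows also that
\begin{equation}\label{onto}
S^{1}_{0}\oplus S^{1}_{2}\to L^{2}_{1},\qquad(g,\eta)\mapsto\db g+\db^{\ast}\eta,
\end{equation}
has the bounded right inverse $(\db^{\ast}\Box^{-1},\db\Box^{-1})$. No estimate for the Laplacian on $(0,2)$-forms is involved. This matters, since the corresponding estimate fails when $n=3$.

\begin{lemma}\label{hardy}
Multiplication by $\rho^{-1}$ is bounded from $S^{1}_{q}$ to $L^{2}_{q}$. Smooth forms supported in $\Sigma\setminus M$ are dense in $S^{1}_{q}$. Sections of $b^{\ast}\cO(k)$ which are smooth on $Z$ belong to $S^{1}_{0}$.
\end{lemma}

\begin{proof}
Let $c=2n-2\geq4$. The submanifold $M$ is transverse to the Levi distribution. So locally there are defining functions $y^{1},\dots,y^{c}$ of $M$, and sections $Y_{j}$ of that distribution, with $Y_{j}y^{l}=\delta_{j}^{l}$. The field $Y=|y|^{-2}\sum y^{j}Y_{j}$ has divergence $(c-2)|y|^{-2}+O(|y|^{-1})$. For smooth $f$ with small support, integration by parts gives
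\[
\int|f|^{2}\operatorname{div}Y=-2\re\int\bar f\,Yf.
\]
The Cauchy--Schwarz inequality and a partition of unity give the first claim. A function which cuts off at distance $\epsilon$ from $M$ has a gradient whose squared $L^{2}$ norm is $O(\epsilon^{c-2})$. This gives the second claim. It gives the third as well, since a section smooth on $Z$ is bounded and has derivative $O(\rho^{-1})$ on $\Sigma\setminus M$.
\end{proof}

\subsection{Stability of CR Sections}

\begin{proof}[Proof of Proposition \ref{sections}]
Let $k$ be $0$ or $1$, normalize as in Lemma \ref{normal}, and put $D=\db+P$. By Lemma \ref{hardy}, the norm of $P:S^{1}_{0}\to L^{2}_{1}$ is close to zero. In particular $1+RP$ is invertible on $S^{1}_{0}$. The first step is to show that
\begin{equation}\label{kernel}
\ker\big(D:S^{1}_{0}\to L^{2}_{1}\big)=(1+RP)^{-1}S^{k}(\V_{\C}^{\ast}).
\end{equation}
If $Df=0$, then $\db(f+RPf)=(1-\db R)\db f=0$, which gives one inclusion. For the other, let $f_{0}$ be a polynomial, let $f=(1+RP)^{-1}f_{0}$, and put
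\[
\varepsilon=Df=(1-\db R)Pf\in L^{2}_{1}.
\]
This form is orthogonal to $\db S^{1}_{0}$.

Because $\hat\D$ is involutive, $D$ is the first operator of a complex on $\Sigma\setminus M$. Use the isomorphism $\bar X\mapsto\bar X+\phi\bar X$ to regard the next operator as an operator $D_{1}=\db+P_{1}$ from $(0,1)$-forms to $(0,2)$-forms. The first order part of $P_{1}$ differentiates along the Levi distribution, with coefficients given by $\phi$. Its part of order zero is $\rho^{-1}$ times a bounded tensor, whose size is controlled by the $C^{1}$ norm of $\phi$ and the $C^{0}$ norm of $\rho a$ on $Z$. The formal adjoint $P_{1}^{\ast}$ has the same form. By Lemma \ref{hardy}, the norm of $P_{1}^{\ast}:S^{1}_{2}\to L^{2}_{1}$ is close to zero.

Now $D_{1}\varepsilon=D_{1}Df=0$ in the sense of distributions on $\Sigma\setminus M$. By the density statement of Lemma \ref{hardy}, $\varepsilon$ is orthogonal to $D_{1}^{\ast}S^{1}_{2}$. The map $(g,\eta)\mapsto\db g+D_{1}^{\ast}\eta$ is a small perturbation of \eqref{onto}, and so is onto $L^{2}_{1}$. Hence $\varepsilon=0$, which proves \eqref{kernel}.

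The second step is to show that $f$ is smooth on $Z$ and close to $f_{0}$. The group $K$ acts smoothly on $Z$ and preserves $\rho$, and $\phi$ and $\rho a$ are smooth on $Z$. So $\kappa\mapsto P_{\kappa}=\kappa P\kappa^{-1}$ is a smooth map from $K$ to the bounded operators $S^{1}_{0}\to L^{2}_{1}$, and it is close to zero with all its derivatives. Since
\[
\kappa f=(1+RP_{\kappa})^{-1}\kappa f_{0},
\]
every iterated derivative of $f-f_{0}$ along generators of $K$ lies in $L^{2}$ and is close to zero there.

The bundle $\D$ contains a smooth line field, close to the field of antiholomorphic tangents to the fibers of $Z\to N$. Let $\bar W$ be a local generator. Then $f$ satisfies an equation $\bar Wf+cf=0$ whose coefficients are smooth on $Z$, and $\bar Wf_{0}+cf_{0}$ is close to zero. As $K$ is transitive on $N$, its generators together with $\bar W$ form an elliptic system. This gives the claim in the interior.

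On the collar the generators of $K$ span the tangent spaces of the level sets of $\rho$, including $\rho=0$. Moreover $\bar W\rho\neq0$, so the equation expresses $\partial_{\rho}f$ in terms of $f$ and its tangential derivatives. By induction, every derivative of $f-f_{0}$ on the collar is square integrable for the weight $\rho^{2n-3}$, with norm close to zero. The elementary inequality
\[
\int_{0}^{1/2}|g|^{2}\rho^{m-2}\,d\rho\leq c_{m}\int_{0}^{1/2}\big(|g|^{2}+|g'|^{2}\big)\rho^{m}\,d\rho\qquad(m>1),
\]
applied with $m=2n-2,2n-4,\dots,2$, removes the weight. Sobolev's lemma completes the second step.

By the last claim of Lemma \ref{hardy}, $\cR_{k}$ is therefore exactly the space \eqref{kernel}. For $k=0$ it has dimension one and so consists of the constants. For $k=1$, apply $(1+RP)^{-1}$ to the components of $u_{0}$ and undo the diffeomorphism of Lemma \ref{normal}.
\end{proof}

\subsection{Classification and Rigidity}

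\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $u$ be as in Proposition \ref{sections}. The differentials of its components frame the annihilator of $\hat\D$. Thus $d\theta=B_{ij}\,du^{i}\wedge du^{j}$, where $B_{ij}=-B_{ji}$ is homogeneous of degree zero. Contracting $dd\theta=0$ with $\hat\D$ shows that $B_{ij}\in\cR_{0}$. So $B$ is a constant two-form close to $2\Omega$. After composing $u$ with a linear map close to the identity, $d\theta=2u^{\ast}\Omega$. Contraction with the Euler field then gives
\begin{equation}\label{darboux}
\theta=u^{\ast}\lambda.
\end{equation}

The map $\re u:L^{\times}\to\V\setminus\{0\}$ is homogeneous and close to $u_{0}$, so it is a fibration with fibers $S^{2n-3}$. Its differential annihilates $\ker d\theta$. By comparison of dimensions, its fibers are the leaves of $\ker d\theta$. Hence $\im u$ is constant on them, and $\im u=X\circ\re u$ for a smooth homogeneous vector field $X$ close to zero. By \eqref{darboux}, $\lambda$ is real on $u(L^{\times})$. By \eqref{realcone}, $u(L^{\times})=\Lambda_{h}$ with $h$ close to zero.

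For each frame $p$ of $L$ over $N$, the map $\pi\mapsto u(p\pi)$ is a disc attached to $\Lambda_{h}$. By Lemma \ref{discs} it equals $u_{\hat\psi(p)}$, for an equivariant map $\hat\psi$ into $\F$ close to the inclusion. Comparison of \eqref{darboux} with \eqref{pullback} shows that $\mu\circ\hat\psi=0$, and that $\hat\psi$ pulls the form $\Theta$ of $h$ back to that of $C$. So $\hat\psi$ covers a diffeomorphism $\psi:N\to N_{h}$ taking $C$ to $C_{h}$.

(2) For small $h$, Proposition \ref{sections} applies to $C_{h}$. Since $d\theta=2u_{h}^{\ast}\Omega$, the components of $u_{h}$ form a basis of its space $\cR_{1}$. As $N$ is simply connected, an isomorphism from $C_{h}$ to $C_{h'}$ lifts to an isomorphism $\hat\psi$ of the bundles $L$ which preserves $\theta$ up to sign. If $\hat\psi$ preserves the orientation of $L$, then its complexification preserves $\hat Z$ and $\hat\D$. So $u_{h'}\circ\hat\psi=Au_{h}$ for a complex linear map $A$. If it reverses the orientation, then in the same way $\overline{u_{h'}(\hat\psi\bar\pi)}=Au_{h}(\pi)$. In either case $A^{\ast}\Omega=\pm\Omega$, and restriction to $L^{\times}$ gives the claim.

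Conversely, suppose that $\Lambda_{h'}=A\Lambda_{h}$ with $A$ symplectic and near the identity. Then the last paragraph of the proof of (1) applies to $u=Au_{h}$.

(3) If $h$ is a quadratic form, then $\Lambda_{h}\cup\{0\}$ is a real subspace close to $\V$ on which $\Omega$ is real. It is therefore $A\V$ for some $A\in Sp(n,\C)$ close to the identity, and (2) applies. Conversely, suppose that $C_{h}$ is locally flat. Then its canonical Cartan connection, \cite{Fox}, is flat. As $N_{h}$ and $N$ are compact and simply connected, the developing map is an isomorphism onto $(N,C_{0})$. By (2), $\Lambda_{h}\cup\{0\}$ is a linear subspace, and so $h$ is a quadratic form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Choose $\Theta$ on $Q_{2}$ and pull it back to $N$. Let $\tau$ be the involution of $\hat Z$ which reverses the orientation of the plane and conjugates $\pi$. Then $\tau^{\ast}\theta=\bar\theta$ and $u_{0}\circ\tau=\bar u_{0}$. In the preceding proof replace $u$ by $\tfrac12(u+\overline{u\circ\tau})$, so that $u\circ\tau=\bar u$. The form $B$ is then real. So the linear map giving \eqref{darboux} can be taken real, and the relation $u\circ\tau=\bar u$ is preserved.

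It follows that $\Lambda_{h}$ equals its conjugate $\Lambda_{-h}$, so $h=0$. The discs are therefore linear, and $\psi$ sends an oriented plane to its image under $u$. This commutes with reversal of orientation, and so $\psi$ descends to $Q_{2}$.
\end{proof}

An \textbf{oriented} contact path geometry is one defined on the bundle of rays in the contact distribution. Opposite rays need not determine the same path.

\begin{corollary}\label{paths}
Consider a torsion free oriented contact path geometry on $\R\PP^{2n-1}$, sufficiently near the flat one, all of whose paths close after one circuit. It is equivalent to the geometry formed by the boundaries of the discs of $N_{h}$ on $\PP(\Lambda_{h})$, for some $h$. If opposite rays determine the same path, it is equivalent to the flat model.
\end{corollary}

\begin{proof}
The lifted paths are graphs over nearby fibers of $\PP(L)\to N$. As in the proof of Lemma \ref{normal}, a diffeomorphism close to the identity takes them to these fibers. By Lemma \ref{integrable}, the space of paths is then $N$ with an integrable structure $C$ close to $C_{0}$. The map from the bundle of rays to $\PP(L)$ constructed in that lemma is close to the identity, and so is a diffeomorphism. It takes the lifted paths to the fibers over $N$, and the spheres of rays to the leaves of $\ker d\theta$. Thus $C$ determines the geometry, and Theorem \ref{main} gives the first claim. In the second case the space of unoriented paths is $Q_{2}$, and Theorem \ref{rigid} applies.
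\end{proof}

\begin{remark}
If $h$ vanishes near a plane, then the discs near that plane are linear. So for small $h\neq0$ supported in a narrow cone, $C_{h}$ is flat on a nonempty open set, although by Theorem \ref{main} it is not locally flat. In particular neither $C_{h}$ nor $g_{h}$ has to be obtained from analytic data, and $C_{h}$ need not be analytic in any atlas.
\end{remark}

\subsection{Local Description of Real Analytic Structures}

\begin{proof}[Proof of Theorem \ref{local}]
Trivialize $L$, and choose analytic coordinates $(x,y)\in\R^{4n-8}\times S^{2}(\R^{2\ast})$ with $\Theta=dy$ at the origin. Let $\delta_{s}(x,y)=(sx,s^{2}y)$. The forms $\Theta^{s}=s^{-2}\delta_{s}^{\ast}\Theta$ extend analytically to $s=0$, and for $s\neq0$ they define germs isomorphic to the given one. The form $\Theta^{0}$ is the sum of $dy$ and a term bilinear in $x$ and $dx$, and $d\Theta^{0}$ is a standard pencil. Any two such forms are related by a linear change of $x$ and the addition to $y$ of a quadratic function of $x$. So $\Theta^{0}$ can be taken to be the flat form in an affine chart of $N$ (Section 2.2 of \cite{Fox}).

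Complexify the coordinates. For small $s$ the forms $\theta^{s}$ are holomorphic on $\mathcal{B}\times(\C^{2}\setminus\{0\})$, where $\mathcal{B}$ is a fixed ball, and $d\theta^{s}$ has rank $2n$. Along $\{0\}\times(\C^{2}\setminus\{0\})$ the kernel of $d\theta^{0}$ projects injectively to $T_{0}\mathcal{B}$. Its images form a holomorphic subbundle of the trivial bundle over $\C\PP^{1}$. Choose a holomorphic complement over a neighborhood of the closed hemisphere. Near its zero section this complement defines a $\C^{\times}$-invariant complex submanifold $\mathcal{Y}$ of dimension $2n$ which contains $\{0\}\times\Delta$ and is transverse to $\ker d\theta^{0}$.

For small $s$, projection along the leaves of $\ker d\theta^{s}$ is an equivariant holomorphic retraction $\varpi_{s}$ of a fixed conic neighborhood of $\{0\}\times\Delta$ into $\mathcal{Y}$. It satisfies $\varpi_{s}^{\ast}(\theta^{s}|_{\mathcal{Y}})=\theta^{s}$. Define the invariant holomorphic vector field $A_{s}$ on $\mathcal{Y}$ by $i(A_{s})d\theta^{s}=-\partial_{s}\theta^{s}$. Contraction with the Euler field gives $\theta^{s}(A_{s})=0$. So the flow $m_{s}$ of $A_{s}$ satisfies $m_{s}^{\ast}\theta^{s}=\theta^{0}$ on $\mathcal{Y}$. The homogeneous holomorphic maps
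\[
u^{s}=u_{0}\circ m_{s}^{-1}\circ\varpi_{s}
\]
therefore satisfy $(u^{s})^{\ast}\lambda=\theta^{s}$, and they tend to $u_{0}$ as $s\to0$.

Now restrict to real $s$ and real points. Let $L_{0}\subset\V$ be the plane corresponding to the origin. Near $\{0\}\times(\R^{2}\setminus\{0\})$ the submersion $u_{0}$ is the projection from the product of a ball with a conic neighborhood of $L_{0}\setminus\{0\}$. On a fixed smaller neighborhood, $\re u^{s}$ is then a submersion with connected fibers tangent to $\ker d\theta^{s}$. As in the proof of Theorem \ref{main}, $\im u^{s}=X_{h_{s}}\circ\re u^{s}$. Here $h_{s}$ is defined on a fixed conic neighborhood of $L_{0}\setminus\{0\}$ and tends to zero with $s$.

Multiply $h_{s}$ by a fixed cutoff function, homogeneous of degree zero and equal to one near $L_{0}\setminus\{0\}$. The result is an element $h\in\cH$, which is arbitrarily small for small $s$. For real $(x,y)$ near the origin, the discs $u^{s}(x,y,\cdot)$ are attached to $\Lambda_{h}$. By Lemma \ref{discs} and \eqref{pullback}, they define a local isomorphism from $\ker\Theta^{s}$ to $C_{h}$.
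\end{proof}

\end{document}
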